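\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\PS}{\mathcal{PS}_{NC}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\kd}{\mathring{k}_4}

\title[Third order free cumulants of Wigner matrices]
{Third order free cumulants of\\ complex Wigner matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingo and Munoz George on the free
cumulants of order at most three of a complex Wigner matrix. The classical
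cumulant expansion of the traces is matched with the free moment-cumulant
relation one partition at a time, so that no graphs or non-crossing pairings
have to be enumerated. We keep the original hypotheses and show that under
them the stated value of $\kappa_{2,2,2}$ needs an extra term. This term is
zero exactly when the third moments of the off-diagonal entries vanish.
\end{abstract}

\maketitle

\section{Introduction}

Wigner's semi-circle law \cite{W} describes the spectrum of a large
self-adjoint matrix $X_N=N^{-1/2}(x_{a,b})$ with independent entries. The
fluctuations around this law depend on the fourth cumulant of the entries, as
Khorunzhy, Khoruzhenko, and Pastur showed in \cite{KKP}. Male, Mingo,
P\'ech\'e, and Speicher \cite{MMPS} gave a combinatorial account of these
fluctuations. Such results concern the cases $r=1$ and $r=2$ of the moments
\begin{equation}\label{eq:alpha}
\alpha_{m_1,\dots,m_r}=\lim_{N\to\infty}\alpha^{(N)}_{m_1,\dots,m_r},\qquad
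\alpha^{(N)}_{m_1,\dots,m_r}
=N^{r-2}k_r\big(\Tr X_N^{m_1},\dots,\Tr X_N^{m_r}\big),
\end{equation}
where $k_r$ is the classical joint cumulant and $\Tr$ is the un-normalized
trace.

Collins, Mingo, \'Sniady, and Speicher \cite{CMSS} attached higher order free
cumulants $\kappa_{m_1,\dots,m_r}$ to any such family of moments. For a
complex Wigner matrix, the free cumulants of order at most three are the
subject of the main theorem of Mingo and Munoz George \cite{MM1}. To state the
result, put $x=x_{1,2}$ and
\begin{gather*}
k_4=k_4(x,x,\bar x,\bar x),\qquad
k_6=k_6(x,x,x,\bar x,\bar x,\bar x),\\
\kd=k_4(x_{1,1},x_{1,1},x_{1,1},x_{1,1}),\qquad
\theta=|\E(x^3)|^2+9\,|\E(x^2\bar x)|^2 .
\end{gather*}
Our hypotheses, listed in Definition \ref{def:wigner}, are those of
\cite{MM1}.

\begin{theorem}[Main theorem]\label{thm:main}
For a complex Wigner matrix the limits \eqref{eq:alpha} exist when $r\le3$,
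and
\begin{gather*}
\kappa_2=1,\qquad \kappa_{2,2}=2k_4,\qquad \kappa_{2,2,2}=4(k_6+\theta),\\
\kappa_{2,1,1}=\kappa_{1,2,1}=\kappa_{1,1,2}=\kd-2k_4 .
\end{gather*}
Every other free cumulant of order at most three vanishes.
\end{theorem}

This is \cite[Theorem 1.1]{MM1} with one correction: the value given there is
$\kappa_{2,2,2}=4k_6$. The two statements coincide when $\theta=0$, for
instance when $x$ and $-x$ have the same law. The hypotheses of \cite{MM1} do
not force $\theta=0$, and Example \ref{ex:cube} shows directly that the
uncorrected statement can fail. The term is lost in \cite[\S7]{MM1}, where the
list of subdivisions of a block of size six omits those into two triples.

The proof in \cite{MM1} groups the matrix indices by their pattern of
coincidences. It sorts the surviving quotient graphs into five families, counts
each family through correspondences with non-crossing pairings, and reaches the
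free cumulants after a cancellation among these counts. The sequel \cite{MM2}
treats all orders, again with quotient graphs. It assumes $R$-diagonal entries
off the diagonal and Gaussian entries on it, so that $\theta=\kd=0$.

We instead fix the partition $\cU$ that indexes the classical cumulants of the
entries, and sum over the matrix indices. The same $\cU$ then serves as the
partition in the free moment-cumulant relation, so neither side has to be
enumerated. The orders $r=1,2,3$ are handled together. Apart from the basic
properties of classical cumulants, we use only Euler's formula
\eqref{eq:euler} and the Leonov--Shiryaev formula \eqref{eq:LS}.

Several ingredients come from earlier work. The use of \eqref{eq:LS}, the two
graphs of Section \ref{sec:pp}, and the balance of closed walks across cutting
edges and along a circuit all occur in \cite{MM1}, which builds on
\cite{MMPS}. A formula for the moments as a sum over partitioned pairings, with
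a special role for loops, is given in \cite{MM2}. Bao and Munoz George
\cite{BM} obtain upper bounds on cumulants by viewing the graphs of a Wigner
matrix as Gaussian graphs glued along edges, and the same picture underlies
Section \ref{sec:count}.

Section \ref{sec:pp} collects what we need about partitioned permutations, and
Section \ref{sec:wigner} defines the ensemble and its free cumulants. In
Section \ref{sec:leading} we attach a pairing to the terms of leading order.
In Section \ref{sec:count} we sum the terms attached to a given pairing, and in
Section \ref{sec:proof} we deduce the theorem.

\section{Partitioned permutations on at most three circles}\label{sec:pp}

Throughout, $r\in\{1,2,3\}$, the integers $m_1,\dots,m_r$ are positive with sum
$m$, and $[m]=\{1,\dots,m\}$. The cycles of the permutation
\[
\gamma=(1,\dots,m_1)\cdots(m-m_r+1,\dots,m)
\]
are called \emph{circles}. We write $\#$ for the number of cycles or blocks,
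and we regard a permutation also as the partition into its cycles. The join of
partitions is $\vee$, and $1_m$ is the partition with one block.

The \emph{components} of $\pi\in S_m$ are the blocks of $\pi\vee\gamma$.
Euler's formula \cite[Ch.~5]{MS} says that a component $K$ made of $s$ circles
satisfies
\begin{equation}\label{eq:euler}
\#(\pi|_K)+\#(\gamma\pi^{-1}|_K)+s=|K|+2-2h
\end{equation}
for an integer $h\ge0$, its \emph{genus}. Let $c$ be the number of components
and $g$ the sum of their genera.

By a \emph{partitioned permutation} $(\cU,\pi)$ we mean a partition $\cU$ of
$[m]$ and a permutation $\pi$ each of whose cycles lies in a block of $\cU$. We
always require $\cU\vee\gamma=1_m$. Let $\Gamma$ be the bipartite graph whose
vertices are the blocks of $\cU$ and the components of $\pi$, and in which each
cycle of $\pi$ is an edge from its block to its component. This graph is
connected, so
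\[
t=\#(\pi)-\#(\cU)-c+1\ \ge\ 0,
\]
with equality exactly when $\Gamma$ is a tree. Summing \eqref{eq:euler} over
the components gives
\begin{equation}\label{eq:defect}
2(g+t)=m+2-r-2\,\#(\cU)+\#(\pi)-\#(\gamma\pi^{-1}).
\end{equation}

\begin{definition}
As in \cite{CMSS} and \cite[\S3]{MM1}, the set $\PS(m_1,\dots,m_r)$ of
\emph{non-crossing} partitioned permutations consists of those with $g=t=0$.
We call $(\cU,\sigma)$ a \emph{tree pairing} if all cycles of $\sigma$ are
pairs and $t=0$; here $g$ is arbitrary.
\end{definition}

\begin{notation}
A block of $\cU$ is \emph{large} if it has more than two points. Put
\[
d=\frac m2-\#(\cU)=\sum_{B\in\cU}\frac{|B|-2}{2}.
\]
For a pairing $\sigma$ we have $t=d+1-c$. Hence $(\cU,\sigma)$ is a tree
pairing as soon as $c\ge d+1$, and then $c=d+1$.

Let $M_\sigma$ be the graph whose vertices are the cycles of $\gamma\sigma$,
and in which each pair $(u\,v)$ of $\sigma$ is an edge between the cycle of $u$
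and the cycle of $v$. The pair is a \emph{loop} if these two cycles coincide.
Since $\sigma$ and $\gamma\sigma$ generate the same group as $\sigma$ and
$\gamma$, the connected components of $M_\sigma$ correspond to the components
of $\sigma$. A tree pairing is \emph{looped} if some large block contains a
loop.
\end{notation}

\begin{lemma}\label{lem:tree}
Let $(\cU,\sigma)$ be a tree pairing.
\begin{enumerate}
\item[(i)] It is the only tree pairing with partition $\cU$.
\item[(ii)] A component of genus $0$ made of one circle contains no loop.
\item[(iii)] If $g=0$ and $(\cU,\sigma)$ is looped, then there is just one
large block. It consists of a loop, whose component has two circles, and of one
pair which is not a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ is a tree, the pairs in a block lie in distinct components.

(i) It follows that two points of a block on the same circle must be paired
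with each other. Since $r\le3$, at most one component has more than one circle,
so at most one pair of the block remains. This determines $\sigma$.

(ii) By \eqref{eq:euler}, such a component $K$ gives a connected graph with
$|K|/2$ edges and $|K|/2+1$ vertices, which is a tree.

(iii) By (ii), the component of a loop has at least two circles, so $c\le2$.
There is a large block, so $d=c-1=1$. The other component is a single circle,
and (ii) applies to it.
\end{proof}

\section{The Wigner ensemble and its free cumulants}\label{sec:wigner}

\begin{definition}\label{def:wigner}
A self-adjoint $N\times N$ matrix $X_N=N^{-1/2}(x_{a,b})$ is a \emph{complex
Wigner matrix} if
\begin{itemize}
\item the $x_{a,b}$ with $a\le b$ are independent, centred, and have moments of
all orders;
\item those with $a<b$ share one law and those with $a=b$ share another,
neither depending on $N$;
\item $\E|x_{1,2}|^2=\E(x_{1,1}^2)=1$ and $\E(x_{1,2}^2)=\E(x_{1,1}^3)=0$.
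\end{itemize}
\end{definition}

\begin{definition}[\cite{CMSS}]
The \emph{free cumulants} of order at most three are the numbers, symmetric in
their indices, defined recursively by
\begin{equation}\label{eq:mc}
\alpha_{m_1,\dots,m_r}=\sum_{(\cU,\pi)\in\PS(m_1,\dots,m_r)}\kappa_{(\cU,\pi)},
\qquad r=1,2,3.
\end{equation}
Here $\kappa_{(\cU,\pi)}$ is a product over the blocks of $\cU$, in which a
block made of cycles of lengths $l_1,\dots,l_n$ contributes
$\kappa_{l_1,\dots,l_n}$.
\end{definition}

The solution of \eqref{eq:mc} is unique. Indeed, $(1_m,\gamma)$ contributes
$\kappa_{m_1,\dots,m_r}$, and the cumulants in the other summands have either a
smaller sum of indices, or the same sum and fewer indices.

The next example is independent of the proof. It shows why $\theta$ is needed.

\begin{example}\label{ex:cube}
Let $x$ be uniform on the cube roots of unity and $x_{1,1}$ uniform on
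$\{-1,1\}$. Definition \ref{def:wigner} is satisfied, with $k_4=-1$ and
$\theta=1$. The expansion $\E|x|^6=k_6+9k_4+6+\theta$ gives $k_6=3$. Since
$\Tr X_N^2=N$ is constant, $\alpha_{2,2,2}=0$.

On three circles of two points each, all $15$ pairings have $g=0$. Eight have
one component, six have two components and two choices of $\cU$ each, and one
has three components. So if $\kappa_2=1$ and only the cumulants listed in
Theorem \ref{thm:main} can be non-zero, then \eqref{eq:mc} reads
\[
\alpha_{2,2,2}=8+12\,\kappa_{2,2}+\kappa_{2,2,2}.
\]
(A non-zero summand containing $\kappa_{2,1,1}$ would need a component of odd
size.) With $\kappa_{2,2}=2k_4$, the right side is $-4$ if
$\kappa_{2,2,2}=4k_6$, and it is $0$ if $\kappa_{2,2,2}=4(k_6+\theta)$.
\end{example}

\section{The terms of leading order}\label{sec:leading}

Let $C_1,\dots,C_r$ be the circles. For random variables $y_1,\dots,y_m$ with
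moments of all orders, the formula of Leonov and Shiryaev \cite{LS} (see also
\cite[Theorem 11.30]{NS}) is
\begin{equation}\label{eq:LS}
k_r\Big(\prod_{u\in C_1}y_u,\dots,\prod_{u\in C_r}y_u\Big)
=\sum_{\cU\vee\gamma=1_m}\ \prod_{B\in\cU}k_{|B|}(y_u:u\in B).
\end{equation}
Given $i:[m]\to[N]$, call $e_u=(i_u,i_{\gamma(u)})$ the \emph{step} at $u$. The
steps $(a,b)$ and $(b,a)$ are \emph{opposite}; this includes the case $a=b$.
Put $p=m/2+2-r$. Expanding the traces and applying \eqref{eq:LS}, we get
\begin{equation}\label{eq:expansion}
\alpha^{(N)}_{m_1,\dots,m_r}=N^{-p}\sum_{\cU\vee\gamma=1_m}\ \sum_i w(\cU,i),
\qquad w(\cU,i)=\prod_{B\in\cU}k_{|B|}(x_{e_u}:u\in B).
\end{equation}
The weights $w$ are bounded uniformly in $N$. Mixed cumulants of independent
variables vanish, so by Definition \ref{def:wigner} the weight is zero unless
\begin{enumerate}
\item[(a)] each block has at least two points, and all its steps have the same
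set of endpoints;
\item[(b)] the steps in each block of size $2$ are opposite;
\item[(c)] no block of size $3$ consists of steps $(a,a)$.
\end{enumerate}
Under these conditions every block of size $2$ contributes the factor $1$.

\begin{definition}
A \emph{term} is a couple $(\cU,i)$ that satisfies $\cU\vee\gamma=1_m$ and
(a)--(c). It is \emph{leading} if $i$ takes at least $p$ values. It is
\emph{paired} if there is a tree pairing $(\cU,\sigma)$ such that $e_u$ and
$e_{\sigma(u)}$ are opposite for all $u$.
\end{definition}

As $2p$ is an integer, only $O(N^{p-1/2})$ terms are not leading.

To a term we associate a graph $G$. Its vertices are the values of $i$, and it
has one edge for each block of $\cU$, joining the endpoints of the steps in
that block. Different blocks are different edges, even when they have the same
endpoints. Each circle traces a closed walk in $G$, and $G$ is connected
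because $\cU\vee\gamma=1_m$. If $i$ takes $n$ values, then $G$ has
$\beta=\#(\cU)-n+1\ge0$ independent circuits. Also $d\ge0$ by (a). Since
$\beta+d=m/2+1-n$, the term is leading if and only if
\begin{equation}\label{eq:leading}
\beta+d\le r-1 .
\end{equation}

\begin{lemma}\label{lem:paired}
A leading term is either paired, or is obtained from a paired leading term by
cutting a block of size $6$ into two triples.
\end{lemma}

\begin{proof}
Say that a union $A$ of circles is \emph{balanced} at a block $B$ if the steps
in $A\cap B$ can be split into opposite pairs. A closed walk enters any set of
vertices as often as it leaves it. Hence $A$ is balanced at every cutting edge
of $G$. Moreover, if $G$ has a single circuit and $A$ is balanced at one of its
edges, then $A$ is balanced at all of them, because any two edges of the
circuit form a cut.

We look for a pairing $\sigma$ of opposite steps within the blocks such that
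$c\ge d+1$.

\emph{Case 1: $d=0$.} All blocks are pairs, and we take $\sigma=\cU$.

\emph{Case 2: $\beta=0$.} Every edge is cutting, so every circle is balanced at
every block. Pairing within the circles gives $c=r\ge d+1$.

\emph{Case 3: $d>0$ and $\beta>0$.} By \eqref{eq:leading} we have $r=3$,
$\beta=1$, and $d\le1$. Thus $G$ has a single circuit and all blocks have size
at most $4$.

Suppose that some edge $B$ of the circuit has size $2$ or is a loop of $G$.
Then $|B|$ is even by (c), so one of the three circles, say $A$, meets $B$ in
an even number of points. Both $A$ and its complement are balanced at $B$, and
therefore at every block. Pairing within these two sets gives $c\ge2\ge d+1$.

Otherwise the circuit has at least two edges, each of size at least $3$. As
$d\le1$, it consists of two triples with the same endpoints. Merging them gives
a leading term whose graph is a tree, and that term is paired by Case 2.
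\end{proof}

For a tree pairing $(\cU,\sigma)$, let $I(\cU,\sigma)$ be the set of all $i$
such that $\sigma$ pairs opposite steps and (a) holds. For these $i$,
conditions (b) and (c) are automatic. Let $\tilde w$ be defined like $w$, but
with $\theta$ added to the factor of any block of size $6$.

\begin{corollary}\label{cor:reduction}
We have
\[
\alpha^{(N)}_{m_1,\dots,m_r}
=\sum_{\text{tree pairings }(\cU,\sigma)}
N^{-p}\sum_{i\in I(\cU,\sigma)}\tilde w(\cU,i)+O(N^{-1/2}).
\]
\end{corollary}

\begin{proof}
Consider a paired leading term with a block $B$ of size $6$. By
\eqref{eq:leading} we have $r=3$, $d=2$, and $\beta=0$. So the other blocks are
pairs, and $B$ has endpoints $a\ne b$. The three pairs of $B$ lie in distinct
components, so $B$ has one step $(a,b)$ and one step $(b,a)$ on each circle.

There are ten ways to cut $B$ into two triples. Each triple meets at least two
circles, so the two triples still connect all three circles, and each cut gives
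a leading term. This term is not paired, as it has blocks of odd size, and it
determines the term it came from. One cut separates the steps $(a,b)$ from the
steps $(b,a)$ and has weight $|\E(x^3)|^2$. The other nine have weight
$|\E(x^2\bar x)|^2$. The total is $\theta$.

By Lemma \ref{lem:paired}, the sum of $w$ over the leading terms is therefore
the sum of $\tilde w$ over the paired leading terms. Dropping the word
``leading'' from either sum changes it by $O(N^{p-1/2})$. Finally, a paired
term belongs to only one tree pairing, by Lemma \ref{lem:tree}(i).
\end{proof}

\section{Counting the labellings}\label{sec:count}

From now on $\kappa$ denotes the numbers listed in Theorem \ref{thm:main}. Our
task is to show that they satisfy \eqref{eq:mc}.

\begin{proposition}\label{prop:count}
For every tree pairing $(\cU,\sigma)$,
\[
\lim_{N\to\infty}N^{-p}\sum_{i\in I(\cU,\sigma)}\tilde w(\cU,i)=
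\begin{cases}
0&\text{if $g>0$,}\\
\kappa_{(\cU,\sigma)}&\text{if $g=0$ and $(\cU,\sigma)$ is not looped,}\\
\kd&\text{if $g=0$ and $(\cU,\sigma)$ is looped.}
\end{cases}
\]
\end{proposition}

\begin{proof}
The pairs of $\sigma$ consist of opposite steps if and only if
$i_{\gamma\sigma(u)}=i_u$ for all $u$, and in that case
$e_u=(i_u,i_{\sigma(u)})$. Such an $i$ is a labelling of the vertices of
$M_\sigma$ by elements of $[N]$. By \eqref{eq:defect}, $M_\sigma$ has $p+2d-2g$
vertices.

Root the tree $\Gamma$ at a component $K_0$ with the greatest number of
circles. List the other components $K_1,\dots,K_d$ in order of their distance
from $K_0$. Each of them is a single circle, since $r\le3$. For $j\ge1$, let
$f_j$ and $f_j'$ be the first two edges on the path in $\Gamma$ from $K_j$ to
$K_0$. They are pairs of $\sigma$ in the same block, with $f_j$ in $K_j$ and
$f_j'$ in an earlier component. A block with $n$ pairs consists of $n-1$ of the
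$f_j$ and one pair nearer to the root, which is their common $f_j'$. So a
labelling belongs to $I(\cU,\sigma)$ exactly when
\begin{equation}\label{eq:glue}
\text{the ends of $f_j$ and of $f_j'$ in $M_\sigma$ carry the same set of
labels}\quad(1\le j\le d).
\end{equation}

Call a vertex of $M_\sigma$ \emph{free} if it is not an end of any $f_j$. If
$\ell$ of the $f_j$ are loops, there are $p-2g+\ell$ free vertices, and
$\ell\le g$ by Lemma \ref{lem:tree}(ii). Label the free vertices first, and
then the ends of $f_1,\dots,f_d$ in turn. By \eqref{eq:glue} there are at most
two choices for each $f_j$. Hence $|I(\cU,\sigma)|\le2^dN^{p-g}$, which settles
the case $g>0$.

Let $g=0$. Then no $f_j$ is a loop and there are $p$ free vertices. Ignoring
$O(N^{p-1})$ labellings, we may assume that the free vertices have distinct
labels. These labels can be chosen in $N^p+O(N^{p-1})$ ways.

Suppose that $(\cU,\sigma)$ is not looped. By induction on $j$, the labels
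within $K_j$ are distinct: the ends of $f_j'$ have two different labels, these
pass to the ends of $f_j$ in either order, and the other vertices of $K_j$ have
labels not used in earlier components. So there are exactly two choices for
each $f_j$. A large block with $n$ pairs accounts for $2^{n-1}$ choices, and it
has $n$ steps $(a,b)$ and $n$ steps $(b,a)$ with $a\ne b$. It thus contributes
$2k_4$ if $n=2$, and $4(k_6+\theta)$ if $n=3$. The limit is
$\kappa_{(\cU,\sigma)}$.

Suppose that $(\cU,\sigma)$ is looped. By Lemma \ref{lem:tree}(iii), $d=1$ and
$f_1'$ is a loop, at a vertex labelled $a$, say. Both ends of $f_1$ must be
labelled $a$, so there is just one choice. The large block has four steps
$(a,a)$, and the limit is $\kd$.
\end{proof}

\section{The free cumulants up to order three}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be the number of looped tree pairings with $g=0$. Each of them has
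$\kappa_{(\cU,\sigma)}=2k_4$ by Lemma \ref{lem:tree}(iii), whereas its limit in
Proposition \ref{prop:count} is $\kd=2k_4+\kappa_{2,1,1}$. By Corollary
\ref{cor:reduction}, the limit \eqref{eq:alpha} therefore exists, and
\begin{equation}\label{eq:final}
\alpha_{m_1,\dots,m_r}
=\sum_{\substack{(\cU,\sigma)\in\PS(m_1,\dots,m_r)\\ \sigma\text{ a pairing}}}
\kappa_{(\cU,\sigma)}\ +\ L\,\kappa_{2,1,1}.
\end{equation}

Now take a non-zero summand of \eqref{eq:mc} in which $\pi$ is not a pairing.
One of its blocks consists of a pair and two fixed points. Since
$\#(\pi)-\#(\cU)=c-1\le2$, every other block is a single cycle, hence a pair.
Any $(\cU,\pi)$ of this shape has $\kappa_{(\cU,\pi)}=\kappa_{2,1,1}$. It
remains to show that exactly $L$ of them are non-crossing.

Let $(\cU,\pi)$ have this shape, with fixed points $u$ and $v$, and put
$\sigma=\pi\cdot(u\,v)$. This is a bijection onto the $(\cU,\sigma)$ in which
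$\sigma$ is a pairing, the only large block has size $4$, and one pair $(u\,v)$
of that block is marked. We have $\#(\pi)=\#(\sigma)+1$. The permutation
$\gamma\pi^{-1}=\gamma\sigma\cdot(u\,v)$ has one more cycle than $\gamma\sigma$
if $(u\,v)$ is a loop, and one fewer if it is not. By \eqref{eq:defect}, the
non-negative integer $g+t$ is the same for $(\cU,\pi)$ as for $(\cU,\sigma)$ in
the first case, and greater by one in the second.

Thus $(\cU,\pi)$ is non-crossing if and only if $(\cU,\sigma)$ is non-crossing
and the marked pair is a loop. By Lemma \ref{lem:tree}(iii), every looped tree
pairing with $g=0$ arises in this way exactly once. So \eqref{eq:final} is the
relation \eqref{eq:mc}, and the theorem follows from the uniqueness of its
solution.
\end{proof}

\end{document}
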